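\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sym}{\textnormal{Sym}}
\newcommand{\Res}{\textnormal{Res}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title{Maximal rank for syzygies of projected canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $[C,p_1,\dots,p_n]$ be a general pointed curve of genus $g\geq 10$, where $n=\lfloor (g-1)/2\rfloor$. We determine all graded Betti numbers of $C$ under the embedding given by $|K_C-p_1-\dots-p_n|$, and show that they are the smallest ones allowed by the Hilbert function. The same holds for some neighbouring values of $n$. These curves have degree about $3r$ in $\PP^r$. The proof identifies the linear syzygies of the osculating varieties of a rational normal curve with quasi-invariants of the symmetric group.
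\end{abstract}
\maketitle

\section{Introduction}
Let $L$ be a line bundle of degree $d$ on a smooth complex curve $C$ of genus $g$, and let $V=H^0(C,L)$ have dimension $r+1$. The Koszul group $K_{p,q}(C,L)$ is the homology of
\begin{equation*}
\ext^{p+1}V\otimes H^0(L^{\otimes (q-1)})\to\ext^{p}V\otimes H^0(L^{\otimes q})\to\ext^{p-1}V\otimes H^0(L^{\otimes (q+1)}).
\end{equation*}
The dimensions $b_{p,q}$ of these groups are the graded Betti numbers of the section ring of $L$. The Hilbert function determines the alternating sum of the $b_{p,q}$ along each diagonal on which $p+q$ is constant. The minimal resolution is called \emph{natural} if every such diagonal has at most one nonzero entry. On the diagonal $p+q=2$, this says that $\sym^2V\to H^0(L^{\otimes 2})$ has maximal rank.

The maximal rank conjecture was proved by Larson \cite{La}, so the Hilbert function of a general curve is known. Much less is known about its Betti numbers. Voisin \cite{V1,V2} showed that a general canonical curve has a natural resolution. Farkas and Kemeny proved the generic Green--Lazarsfeld secant conjecture and treated Prym-canonical curves of odd genus \cite{FK}. For recent work in large degree see \cite{LLP}. In all of these cases $d\leq 2r+2$. Farkas \cite{Fa} conjectured naturality for a family of linear series with Brill--Noether number zero and with $d/r$ an arbitrary integer $\geq 2$, and computed the slopes of the resulting virtual divisors on $\overline{\mathcal{M}}_g$. We do not know of an earlier family, with $r$ unbounded and $d/r$ tending to a finite limit larger than $2$, in which the Betti table of the general curve has been determined.

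In this paper we obtain such a family. We work with the line bundles
\begin{equation}\label{L}
L=K_C(-p_1-\dots-p_n),\qquad r=g-n-1,\qquad d=2r+n,
\end{equation}
where $[C,p_1,\dots,p_n]\in\mathcal{M}_{g,n}$ is general. These are the general line bundles with $h^1(L)=1$. Kadik\"oyl\"u \cite{Ka} used the maximal rank property of their quadrics to construct effective divisors on $\overline{\mathcal{M}}_{g,n}$. Our result concerns syzygies of every order. For $1\leq p\leq r$ we set
\begin{equation}\label{beta}
\beta_p=\frac{(r-p)(r-2p)}{p+1}\binom{r}{p-1}-n\binom{r-1}{p-1}.
\end{equation}

\begin{thm}\label{main}
Let $r\geq 5$ and $i=\lfloor (r-5)/3\rfloor$, and assume that
\begin{equation*}
2r-3i-8\leq n\leq 2r-3i-5 .
\end{equation*}
For a general $n$-pointed curve of genus $g=r+n+1$, the line bundle (\ref{L}) gives a projectively normal embedding with a natural resolution. Precisely, $b_{0,0}=b_{r-1,3}=1$,
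\begin{equation*}
b_{p,1}=\beta_p\ \textnormal{ for }1\leq p\leq i+1,\qquad b_{p,2}=-\beta_{p+1}\ \textnormal{ for }i+1\leq p\leq r-1,
\end{equation*}
and all other Betti numbers vanish. In particular, this holds for every $g\geq 10$ with $n=\lfloor (g-1)/2\rfloor$.
\end{thm}

For instance, $(g,n)=(17,8)$ gives a curve of degree $24$ in $\PP^8$ with the following Betti table:
\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$q\backslash p$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
0 & 1 & -- & -- & -- & -- & -- & -- & --\\ \hline
1 & -- & 13 & 8 & -- & -- & -- & -- & --\\ \hline
2 & -- & -- & 98 & 280 & 350 & 232 & 77 & 8\\ \hline
3 & -- & -- & -- & -- & -- & -- & -- & 1\\ \hline
\end{tabular}
\medskip
\end{center}

Theorem \ref{main} follows from two vanishing statements that hold in wider ranges.

\begin{thm}\label{vanishing}
Let $L$ be as in (\ref{L}), with $r\geq 3$ and the pointed curve general.
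\begin{enumerate}
\item If $p\geq 0$, $r\geq 3p+5$ and $n\leq 2r-3p-5$, then $K_{p,2}(C,L)=0$.
\item If $r\leq 3p+1$ and $n\geq 2r-3p-2$, then $K_{p,1}(C,L)=0$.
\end{enumerate}
\end{thm}

We do not decide naturality for the remaining values of $n$, and we do not prove Farkas' conjecture, whose non-canonical cases have $h^1(L)\geq 2$.

In section 2, we study the linear syzygies among the quadrics that contain all tangent lines, or all osculating planes, of a rational normal curve. They are the sections of explicit vector bundles on a symmetric product of $\PP^1$, and we prove vanishing theorems for these bundles. In section 3, we degenerate $C$ to a cuspidal canonical curve on the tangent developable, together with $n$ of its tangent lines. A quadric through the tangent developable contains such a line exactly when it contains the corresponding osculating plane, so the results of section 2 apply.

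Several ingredients come from earlier work. The use of the tangent developable was proposed by O'Grady and by Buchweitz and Schreyer (see \cite{Ei}). It was carried out for canonical curves by Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}, and again by Park \cite{Pa}. Expressing syzygies as sections on Hilbert schemes of points is due to Voisin \cite{V1}; see also \cite{EL}. The free modules in Lemma \ref{basis} are known from Terao's theorem on Coxeter multiarrangements \cite{Te}, and their integral bases from the theory of quasi-invariants \cite{BM}. We include a proof of the case that we need.

\section{Syzygies of osculating varieties}

For a vector space $U$, a subspace $I\subseteq\sym^2U$ and $k\geq 0$, we put
\begin{equation*}
Z_k(I)=\textnormal{Ker}\left(\ext^kU\otimes I\to\ext^{k-1}U\otimes\sym^3U\right),
\end{equation*}
the map being the Koszul differential. If $U=H^0(L)$ and $I$ is the kernel of $\sym^2U\to H^0(L^{\otimes 2})$, then exactness of the Koszul complex of $\sym\,U$ gives $Z_k(I)\cong K_{k+1,1}$.

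We write $S_m$ for the space of polynomials of degree at most $m$ in one variable, which we also regard as binary forms of degree $m$. Throughout this section $k\geq 0$, $h=k+2$ and $t\geq 1$. We identify $\PP^h$ with the space of lines in $S_h$, and let
\begin{equation*}
\pi:(\PP^1)^h\to\PP^h,\qquad (x_1,\dots,x_h)\mapsto P(s)=\prod_{a=1}^h(s-x_a)
\end{equation*}
be the quotient by the symmetric group $\mathfrak{S}_h$. The monic polynomials of degree $h$ form an affine open set, the \emph{monic chart}, whose translates under $SL_2$ cover $\PP^h$. We set $\Delta=\prod_{a<b}(x_a-x_b)$.

\begin{defn}
Let $\cW_t$ be the sheaf on $(\PP^1)^h$ of families $\delta=(\delta_{ab})_{1\leq a,b\leq h}$ of regular functions such that $\delta_{ab}+\delta_{bc}=\delta_{ac}$ for all $a,b,c$, and such that $\delta_{ab}$ vanishes to order at least $2t+1$ along $x_a=x_b$ for $a\neq b$. The group $\mathfrak{S}_h$ acts on variables and indices simultaneously, and we define
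\begin{equation*}
\cS_t=(\pi_*\cW_t)^{\mathfrak{S}_h}.
\end{equation*}
\end{defn}

Both sheaves are $SL_2$-equivariant. Since $\pi^*\OO(1)=\OO(1,\dots,1)$, a global section of $\cS_t(e)$ is an invariant family as above consisting of polynomials of degree at most $e$ in each variable.

\begin{lem}\label{basis}
The sheaf $\cS_t$ is locally free of rank $h-1$ and degree $-(2t+1)(h-1)$. Over the monic chart it has the basis
\begin{equation*}
\delta^{(j)}_{ab}=\int_{x_b}^{x_a}s^jP(s)^t\,ds,\qquad 0\leq j\leq h-2.
\end{equation*}
\end{lem}
\begin{proof}
These are invariant sections of $\cW_t$. To any $h-1$ sections of $\cW_t$ we associate the determinant of their components $\delta_{21},\dots,\delta_{h1}$. Up to sign, it does not change if the base index $1$ is replaced by another one. Hence it is divisible by $\Delta^{2t+1}$.

For the sections $\delta^{(j)}$ this determinant is homogeneous of degree
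\begin{equation*}
\sum_{j=0}^{h-2}(th+j+1)=(2t+1)\binom h2,
\end{equation*}
so it is a constant multiple of $\Delta^{2t+1}$. Suppose that the constant is zero, and take real numbers $x_1<\dots<x_h$. Then there is a nonzero real $R\in S_{h-2}$ with $\int_{x_a}^{x_{a+1}}RP^t\,ds=0$ for all $a$. It has a zero in each of $h-1$ disjoint open intervals, which is impossible.

By Cramer's rule, the $\delta^{(j)}$ are therefore a basis of $\cW_t$ over $\mathbb{A}^h$. The coefficients of an invariant section in this basis are symmetric, so they are also a basis of $\cS_t$ over the monic chart. Using the action of $SL_2$, we conclude that $\pi^*\cS_t=\cW_t$ and that $\det\cW_t$ is the ideal of $2t+1$ times the union of the diagonals. As $\Delta$ has degree $h-1$ in each variable, the degree of $\cS_t$ is as claimed.
\end{proof}

To compute cohomology, we need a second description of $\cS_t$. Let $A=S_{th}$ and $B=S_{(t+1)h-2}$, and define $\cG_t$ by the sequence
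\begin{equation}\label{resG}
0\to\OO(-t-1)\xrightarrow{\ P^t\ }A\otimes\OO(-1)\xrightarrow{\ u\mapsto Pu'-tP'u\ }B\otimes\OO\to\cG_t\to 0
\end{equation}
on $\PP^h$. The polynomial $Pu'-tP'u=P^{t+1}(u/P^t)'$ lies in $B$, because its terms of degree $(t+1)h-1$ cancel. For every $P\neq 0$ it vanishes only when $u\in\CC P^t$. Thus (\ref{resG}) is exact on fibers, and $\cG_t$ is a vector bundle of rank $h-1$ and degree $t(h-1)$.

\begin{lem}\label{duality}
We have $\cS_t\cong\left(\ext^{k}\cG_t\right)(-th-1)$.
\end{lem}
\begin{proof}
Suppose first that the binary form $P$ has distinct roots $x_1,\dots,x_h\in\PP^1$. For $\psi\in B$, the differential $\psi\,ds/P^{t+1}$ is regular away from these roots. We put
\begin{equation*}
\langle\delta,\psi\rangle=\sum_{a=1}^h\delta_{a1}\,\Res_{x_a}\frac{\psi\,ds}{P^{t+1}}.
\end{equation*}
By the residue theorem this does not depend on the choice of the base index $1$. So it defines an $SL_2$-invariant pairing $\cS_t\otimes B\to\OO(-t-1)$ outside the discriminant. It vanishes for $\psi=Pu'-tP'u$, since the differential is then exact.

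We claim that the pairing extends over $\PP^h$. It is enough to check this on the basis of Lemma \ref{basis}. Write $\delta^{(j)}_{ab}=F(x_a)-F(x_b)$, where $F(s)=\int_0^s\sigma^jP(\sigma)^t\,d\sigma$. As $F(s)-F(x_a)$ vanishes to order $t+1$ at $x_a$, we get
\begin{equation*}
\langle\delta^{(j)},\psi\rangle=\sum_a\Res_{x_a}\frac{F\psi\,ds}{P^{t+1}}=-\Res_\infty\frac{F\psi\,ds}{P^{t+1}}.
\end{equation*}
This is a polynomial in the coefficients of the monic polynomial $P$, which proves the claim.

We obtain a map $\cS_t\to\cG_t^\vee(-t-1)$. It is generically injective, because at distinct roots any residues with sum zero are realized by some $\psi\in B$. Both bundles have rank $h-1$ and degree $-(2t+1)(h-1)$, so the map is an isomorphism. Finally, $\cG_t^\vee\cong(\ext^{h-2}\cG_t)(-t(h-1))$.
\end{proof}

\begin{thm}\label{cohomology}
We have $H^0(\cS_t(e))=0$ for $e\leq th$, and $H^1(\cS_t(e))=0$ for $e\geq th+t-1$.
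\end{thm}
\begin{proof}
The sequence (\ref{resG}) is locally split and we are in characteristic zero. Hence the $k$-th exterior power of this resolution of $\cG_t$ is a resolution of $\ext^k\cG_t$. Its terms are
\begin{align*}
F_j={}&\left(\ext^{k-j}B\otimes\sym^jA\right)\otimes\OO(-j)\\
&\oplus\left(\ext^{k-j+1}B\otimes\sym^{j-2}A\right)\otimes\OO(-j-t+1).
\end{align*}
Here powers with negative exponent are zero, and the line bundle $\OO(-t-1)$ occurs at most once in each summand because it sits in even degree. In particular $F_j=0$ for $j>k+1=h-1$.

Let $m=e-th-1$, so that $\cS_t(e)=(\ext^k\cG_t)(m)$ by Lemma \ref{duality}. Line bundles on $\PP^h$ have no cohomology in degrees $1,\dots,h-1$. If $m<0$, then $H^j(F_j(m))=0$ for all $j$, and so $H^0(\cS_t(e))=0$. The group $H^{j+1}(F_j(m))$ can be nonzero only for $j=h-1$. In that case it is a sum of copies of $H^h(\OO(m-h-t+2))$, which vanishes for $m\geq t-2$. This gives the second statement.
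\end{proof}

Next we compare $\cS_1$ and $\cS_2$. Consider the finite map
\begin{equation*}
\nu:\PP^1\times\PP^k\to\PP^h,\qquad (x,D)\mapsto 2x+D,
\end{equation*}
for which $\nu^*\OO(1)=\OO(2,1)$, and let $\cN=\OO(-k-6,-1)$.

\begin{lem}\label{sequence}
There is an exact sequence
\begin{equation*}
0\to\cS_2\to\cS_1\xrightarrow{\ \theta\ }\nu_*\cN\to 0,
\end{equation*}
where, in affine coordinates,
\begin{equation*}
\theta(\delta)(x;x_3,\dots,x_h)=\frac{1}{\prod_{c\geq 3}(x-x_c)}\cdot\left.\frac{\delta_{12}}{(x_1-x_2)^3}\right|_{x_1=x_2=x}.
\end{equation*}
\end{lem}
\begin{proof}
The conormal bundle of the diagonal $x_1=x_2$ has degree $-2$ in $x$. So the third order term of $\delta_{12}$ along this diagonal, which is symmetric in $x_3,\dots,x_h$, is a local section of $\OO(-6,0)$ on $\PP^1\times\PP^k$. For $\delta=\delta^{(j)}$ it equals
\begin{equation*}
-\frac16\,x^j\prod_{c\geq 3}(x-x_c).
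\end{equation*}
Therefore it always vanishes on the divisor $\{x\in D\}$, which has bidegree $(k,1)$. This shows that $\theta$ is well defined, and that $\theta(\delta^{(j)})=-x^j/6$.

The functions $1,x,\dots,x^{h-2}$ generate $\nu_*\OO$ over the monic chart. Indeed, the coefficients of $P(s)/(s-x)^2$ are polynomials in $x$ and in the coefficients of $P$, and $x$ satisfies the monic equation $P'(x)/h=0$ of degree $h-1$. Hence $\theta$ is surjective.

Finally, $\theta(\delta)=0$ means that $\delta_{12}$ vanishes to order at least $4$ along $x_1=x_2$. Since $\delta_{12}$ is antisymmetric in $x_1$ and $x_2$, the order is then at least $5$. By invariance this says that $\delta$ lies in $\cS_2$.
\end{proof}

We now pass to syzygies. Let $U=S_N$. We regard $\sym^2U$ as the space of symmetric polynomials $Q(x,y)$ of degree at most $N$ in each variable, and set
\begin{equation*}
I_t=\{Q\in\sym^2U\mid (x-y)^{2t+2}\textnormal{ divides }Q\}.
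\end{equation*}
These are the quadrics that contain all osculating $t$-planes of the rational normal curve of degree $N$. The elements of $\ext^kU\otimes\sym^2U$ are the polynomials $G(x_1,\dots,x_h)$ of degree at most $N$ in each variable that are symmetric in $x_1,x_2$ and alternating in $x_3,\dots,x_h$.

\begin{lem}\label{dictionary}
The map $\delta\mapsto\Delta\cdot\delta_{12}$ is an isomorphism
\begin{equation*}
H^0(\cS_t(N-k-1))\cong Z_k(I_t).
\end{equation*}
\end{lem}
\begin{proof}
By exactness of the Koszul complex, $Z_k(\sym^2U)$ consists of the polynomials
\begin{equation*}
G=\gamma(x_1;x_2,x_3,\dots,x_h)+\gamma(x_2;x_1,x_3,\dots,x_h),\qquad \gamma\in U\otimes\ext^{h-1}U.
\end{equation*}
Given a section $\delta$, put $\varphi_a=\frac1h\sum_b\delta_{ab}$. Then $\gamma=\Delta\varphi_1$ lies in $U\otimes\ext^{h-1}U$, and the corresponding polynomial is $G=\Delta(\varphi_1-\varphi_2)=\Delta\delta_{12}$. It is divisible by $(x_1-x_2)^{2t+2}$. Thus the map is well defined. It is injective because $\delta_{12}$ determines $\delta$.

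Conversely, let $G\in Z_k(I_t)$ come from $\gamma$. The rational functions
\begin{equation*}
\varphi_a=(-1)^{a-1}\gamma(x_a;x_1,\dots,\widehat{x_a},\dots,x_h)/\Delta
\end{equation*}
give an invariant family $\delta_{ab}=\varphi_a-\varphi_b$ with $\delta_{12}=G/\Delta$. The function $\delta_{12}$ vanishes to order at least $2t+1$ along $x_1=x_2$. Its only possible poles in $\mathbb{A}^h$ are simple ones along $x_1=x_c$ and $x_2=x_c$, for $c\geq 3$. Write $\delta_{12}=F/(x_1-x_c)$, and let $\tau$ exchange $x_1$ and $x_c$. Then
\begin{equation*}
\delta_{1c}=\delta_{12}-\tau\delta_{12}=\frac{F+\tau F}{x_1-x_c}.
\end{equation*}
By invariance, $\delta_{1c}$ has no pole along $x_1=x_c$. So $F$ vanishes there, and $\delta_{12}$ has no pole there either. The same holds along $x_2=x_c$. Hence $\delta_{12}$ is a polynomial, of degree at most $N-(h-1)=N-k-1$ in each variable.
\end{proof}

For $Q\in I_1$, let $\mu(Q)(x)$ be the restriction of $Q(x,y)/(x-y)^4$ to $y=x$. We fix distinct points $z_1,\dots,z_n\in\CC$ and define
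\begin{equation*}
J=\{Q\in I_1\mid\mu(Q)(z_1)=\dots=\mu(Q)(z_n)=0\}.
\end{equation*}
For $G=\Delta\delta_{12}\in Z_k(I_1)$, the definition of $\theta$ gives
\begin{equation}\label{mu}
(\textnormal{id}\otimes\mu)(G)=\prod_{3\leq a<b}(x_a-x_b)\cdot\prod_{c\geq 3}(x-x_c)^3\cdot\theta(\delta).
\end{equation}

\begin{thm}\label{algebraic}
With this notation, the following hold.
\begin{enumerate}
\item If $N\geq 3k+6$ and $n\leq 2N-3k-7$, then $Z_k(J)$ has codimension $n\binom{N-2}{k}$ in $Z_k(I_1)$.
\item If $N\leq 3k+5$ and $n\geq 2N-3k-7$, then $Z_k(J)=0$.
\item If $N\leq 2k+3$, then $Z_k(I_1)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $e=N-k-1$ and $E=H^0(\PP^k,\OO(e-1))$. By Lemma \ref{dictionary} and (\ref{mu}), the space $Z_k(J)$ is the kernel of the composition
\begin{equation*}
Z_k(I_1)=H^0(\cS_1(e))\xrightarrow{\ \theta\ }H^0(\cN(2e,e))=S_{2N-3k-8}\otimes E\xrightarrow{\ \textnormal{ev}\ }E^{\oplus n},
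\end{equation*}
where ev is evaluation at $z_1,\dots,z_n$.

In case (1) we have $e\geq 2h+1$, so $H^1(\cS_2(e))=0$ by Theorem \ref{cohomology}. By Lemma \ref{sequence} the first map is surjective. The second is surjective by the bound on $n$, and $\dim E=\binom{N-2}{k}$.

In case (2) we have $e\leq 2h$, so $H^0(\cS_2(e))=0$ and the first map is injective. The second is injective by the bound on $n$.

In case (3) we have $e\leq h$, so $H^0(\cS_1(e))=0$.
\end{proof}

\begin{rem}
Part (3) is not new. It is the characteristic zero case of the vanishing theorem of \cite{AFPRW} for the tangent developable, which implies Voisin's theorem.
\end{rem}

\section{Betti numbers of projected canonical curves}

From now on $N=r+1\geq 4$, so that $g=N+n$. We first record what the Hilbert function says about the Betti numbers.

\begin{lem}\label{euler}
Let $L$ be as in (\ref{L}), with $h^1(L)=1$. Then $b_{0,0}=b_{r-1,3}=1$, all other $b_{p,q}$ with $q\neq 1,2$ or with $p\geq r$ vanish, and
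\begin{equation*}
b_{p,1}-b_{p-1,2}=\beta_p\qquad\textnormal{for }1\leq p\leq r,
\end{equation*}
provided that $L$ is globally generated. This proviso holds when the points $p_j$ and the curve are general.
\end{lem}
\begin{proof}
If $x$ is a base point of $L$, then $x+p_1+\dots+p_n$ moves in a pencil. On a general curve the divisors of degree $n+1$ that move form a family of dimension at most $2n+1-g=n-r<n$. This proves the last statement.

By Green's duality theorem \cite{Gr}, we have $K_{p,q}(C,L)^\vee\cong K_{r-1-p,2-q}(C,K_C;L)$. This vanishes for $p\geq r$. It also vanishes for $q\geq 4$, because $K_C\otimes L^{-2}$ has negative degree. For $q=3$ it is the kernel of
\begin{equation*}
\ext^{r-1-p}V\otimes H^0(K_C\otimes L^{-1})\to\ext^{r-2-p}V\otimes H^0(K_C).
\end{equation*}
As $h^0(K_C\otimes L^{-1})=1$, this kernel is one-dimensional for $p=r-1$ and zero otherwise. Clearly $K_{p,0}=0$ for $p>0$. Riemann--Roch now gives
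\begin{equation*}
\sum_{p,q}(-1)^pb_{p,q}z^{p+q}=(1-z)^{r-1}\left(1+(r-1)z+(r-1+n)z^2+z^3\right),
\end{equation*}
and the coefficient of $z^{p+1}$ on the right is $(-1)^p\beta_p$ for $1\leq p\leq r$.
\end{proof}

Let $\epsilon(x)\in U^\vee$ be evaluation at $x$. Let $T\subseteq\PP^N$ be the tangent developable of the rational normal curve $x\mapsto\epsilon(x)$, that is, the union of its tangent lines. Its space of quadrics is $I_1$. We use the following standard facts, for which we refer to \cite{Ei} and \cite{AFPRW}. The surface $T$ is arithmetically Gorenstein. For a general $f\in U$, the hyperplane section
\begin{equation*}
\Gamma_0=T\cap\{f=0\}\subseteq\PP^r
\end{equation*}
is a rational curve with $N$ cusps, embedded by the complete linear system of its dualizing sheaf.

Put $V=U/\CC f$. The minimal resolution of $T$ restricts to that of $\Gamma_0$. Thus the projection $U\to V$ identifies $I_1$ with the space $\overline{I}$ of quadrics containing $\Gamma_0$, and it induces isomorphisms
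\begin{equation}\label{lefschetz}
Z_k(I_1)\cong Z_k(\overline{I})=K_{k+1,1}(\Gamma_0,\omega_{\Gamma_0}).
\end{equation}
The curve $\Gamma_0$ is parametrized by $v(x)=f'(x)\epsilon(x)-f(x)\epsilon'(x)$, and its cusps are at the roots of $f$. We choose the points $z_1,\dots,z_n$ so that $f(z_j)\neq 0$.

\begin{lem}\label{tangents}
Let $\overline{J}\subseteq\sym^2V$ be the space of quadrics that contain $\Gamma_0$ and its tangent lines at $v(z_1),\dots,v(z_n)$. Then $Z_k(\overline{J})\cong Z_k(J)$ for all $k\geq 0$.
\end{lem}
\begin{proof}
The tangent line at $v(z)$ is spanned by $v(z)$ and $v'(z)=f''(z)\epsilon(z)-f(z)\epsilon''(z)$. If $Q\in I_1$, then all partial derivatives of $Q(x,y)$ of order at most $3$ vanish on the diagonal. Regarding $Q$ as a bilinear form on $U^\vee$, we get
\begin{equation*}
Q(v,v)=Q(v,v')=0,\qquad Q(v',v')=24f^2\mu(Q).
\end{equation*}
Hence $\overline{J}$ corresponds to $J$ under $I_1\cong\overline{I}$.

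Let $G\in Z_k(I_1)$. Its image under (\ref{lefschetz}) lies in $Z_k(\overline{J})$ if and only if each of the elements $(\textnormal{id}\otimes\mu)(G)(z_j)\in\ext^kU$ maps to zero in $\ext^kV$. By (\ref{mu}), this element belongs to $\ext^kU_j$, where $U_j\subseteq U$ is the space of polynomials vanishing at $z_j$. Since $f(z_j)\neq 0$, the map $U_j\to V$ is injective. So the condition is equivalent to $G\in Z_k(J)$.
\end{proof}

\begin{lem}\label{degeneration}
For a general $[C,p_1,\dots,p_n]\in\mathcal{M}_{g,n}$ and all $k\geq 0$, we have
\begin{equation*}
\dim K_{k+1,1}(C,L)\leq\dim Z_k(J).
\end{equation*}
\end{lem}
\begin{proof}
We use the following observation. Let $\sym^2\mathcal{V}\to\mathcal{F}$ be a map of vector bundles on a variety, and let $I_b$ be its kernel on the fiber at a point $b$. Then $Z_k(I_b)$ is the kernel at $b$ of the map of vector bundles
\begin{equation*}
\ext^k\mathcal{V}\otimes\sym^2\mathcal{V}\to\left(\ext^{k-1}\mathcal{V}\otimes\sym^3\mathcal{V}\right)\oplus\left(\ext^k\mathcal{V}\otimes\mathcal{F}\right).
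\end{equation*}
Hence $\dim Z_k(I_b)$ is upper semicontinuous.

First we smooth $\Gamma_0$ over a disc. The nearby fibers are smooth canonical curves of genus $N$ in $\PP^r$. For each $j$ we choose two distinct sections of the family through the smooth point $v(z_j)$. The lines that they span specialize to the tangent line at $v(z_j)$. We apply the observation to the restriction of quadrics to the curves and to these $n$ lines. With Lemma \ref{tangents}, we obtain a smooth canonical curve $\Gamma$ and distinct points $y_1,y_1',\dots,y_n,y_n'\in\Gamma$ such that
\begin{equation*}
\dim Z_k(J')\leq\dim Z_k(J),
\end{equation*}
where $J'$ is the space of quadrics containing $\Gamma$ and the secant lines $\overline{y_jy_j'}$.

Next, let $Y$ be the nodal curve of genus $g$ obtained by attaching a smooth rational curve $R_j$ to $\Gamma$ at $y_j$ and $y_j'$, for each $j$. Take a smoothing $\mathcal{Y}$ of $Y$ over a disc with smooth total space, and take sections $\sigma_j$ meeting $Y$ at a point of $R_j\setminus\Gamma$. With $\omega$ the relative dualizing sheaf, put
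\begin{equation*}
\mathcal{L}=\omega\Big(-\sum_{j=1}^n\sigma_j-\sum_{j=1}^nR_j\Big).
\end{equation*}
On the smooth fibers this is a line bundle of the form (\ref{L}). Its restriction to $\Gamma$ is $K_\Gamma$, and it has degree $1$ on each $R_j$, because $R_j^2=-2$. The exact sequences
\begin{equation*}
0\to\bigoplus_{j=1}^n\OO_{R_j}(q-2)\to\mathcal{L}^{\otimes q}|_Y\to K_\Gamma^{\otimes q}\to 0
\end{equation*}
show that $H^0(\mathcal{L}|_Y)=H^0(K_\Gamma)$ and $H^1(\mathcal{L}^{\otimes 2}|_Y)=0$. The sections of $\mathcal{L}|_Y$ map $R_j$ isomorphically onto $\overline{y_jy_j'}$. So the kernel of $\sym^2H^0(\mathcal{L}|_Y)\to H^0(\mathcal{L}^{\otimes 2}|_Y)$ is $J'$.

On a smooth fiber $\mathcal{L}$ has at least $g-n=r+1$ sections, and on $Y$ it has exactly $r+1$. After shrinking the disc, the direct images of $\mathcal{L}$ and $\mathcal{L}^{\otimes 2}$ are therefore locally free and commute with base change. The observation gives the required inequality for the nearby smooth fibers. Applying it once more on the open subset of $\mathcal{M}_{g,n}$ where $h^1(L)=1$, which is irreducible, we get the inequality for the general pointed curve.
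\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
For (2) we take $k=p-1$. The hypotheses become $N\leq 3k+5$ and $n\geq 2N-3k-7$. So $K_{p,1}(C,L)=0$ by Theorem \ref{algebraic}(2) and Lemma \ref{degeneration}.

For (1) we take $k=p$. The resolution of the arithmetically Gorenstein curve $\Gamma_0$ is self-dual. Together with (\ref{lefschetz}), this gives
\begin{equation*}
K_{k,2}(\Gamma_0,\omega_{\Gamma_0})^\vee\cong K_{N-2-k,1}(\Gamma_0,\omega_{\Gamma_0})\cong Z_{N-3-k}(I_1).
\end{equation*}
The last group vanishes by Theorem \ref{algebraic}(3), since $N\geq 2k+3$. By self-duality again, the only nonzero Betti numbers of $\Gamma_0$ with $q\neq 1,2$ are $b_{0,0}$ and $b_{r-1,3}$. The Hilbert function of $\Gamma_0$ is that of a canonical curve, so the computation in Lemma \ref{euler}, with $n=0$, yields
\begin{equation*}
\dim Z_k(I_1)=\dim K_{k+1,1}(\Gamma_0,\omega_{\Gamma_0})=\beta_{k+1}+n\binom{r-1}{k}.
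\end{equation*}
The hypotheses of (1) become $N\geq 3k+6$ and $n\leq 2N-3k-7$. Thus $\dim Z_k(J)=\beta_{k+1}$ by Theorem \ref{algebraic}(1). Lemmas \ref{degeneration} and \ref{euler} now give, for the general pointed curve,
\begin{equation*}
b_{k+1,1}\leq\beta_{k+1}=b_{k+1,1}-b_{k,2}.
\end{equation*}
Therefore $b_{k,2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $3i+5\leq r\leq 3i+7$. The upper bound on $n$ and Theorem \ref{vanishing}(1) give $K_{p,2}(C,L)=0$ for $0\leq p\leq i$. The lower bound on $n$ and Theorem \ref{vanishing}(2) give $K_{p,1}(C,L)=0$ for $p\geq i+2$. The remaining Betti numbers are then determined by Lemma \ref{euler}. In particular $K_{0,q}(C,L)=0$ for all $q>0$. So the section ring of the ample line bundle $L$ is generated in degree one, which means that $L$ is very ample and the embedding is projectively normal.

Finally, the interval allowed for $n$ always contains $r-1$ and $r$. If $g\geq 10$ and $n=\lfloor (g-1)/2\rfloor$, then $r=\lfloor g/2\rfloor\geq 5$, and $n$ is one of these two values.
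\end{proof}

\end{document}
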